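# Form-factors in the inhomogeneous Baxter–Bazhanov–Stroganov model: Z-invariant Ising model on the finite lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a factorized formula for all spin matrix elements of the periodic $N=2$ Baxter–Bazhanov–Stroganov chain whose site parameters depend on an elliptic modulus and $2n$ independent complex rapidities. This chain is Baxter's Z-invariant Ising model on a cylinder. The normalized square of each matrix element is a ratio of products of a single theta function. The formula holds in both phases and has an elementary limit at the critical point. The known formulas for homogeneous chains correspond to two-periodic rapidities. We also find the phases of the matrix elements and the finite-size magnetization.

## 1. Introduction

For $N=2$ the Baxter–Bazhanov–Stroganov (BBS) model [1, 2] on a periodic chain of $n\ge2$ sites is defined by

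$$
L_j(\lambda)=\begin{pmatrix}1+\lambda\varkappa_j\sigma^x_j&\lambda\sigma^z_j(a_j-b_j\sigma^x_j)\\ \sigma^z_j(c_j-d_j\sigma^x_j)&\lambda a_jc_j+\sigma^x_j\,b_jd_j/\varkappa_j\end{pmatrix},\qquad \mathbf t(\lambda)=\operatorname{tr}L_1(\lambda)\cdots L_n(\lambda).\tag{1}
$$

The matrices $\mathbf t(\lambda)$ commute with each other and with the charge $V=\sigma^x_1\cdots\sigma^x_n$. The spin operator interchanges the NS sector $V=1$ and the R sector $V=-1$. For eigenstates $A$ and $B$ from these sectors, the normalization-independent square of its matrix element is

$$
P(A,B)=\frac{\langle A|\sigma^z_j|B\rangle\langle B|\sigma^z_j|A\rangle}{\langle A|A\rangle\langle B|B\rangle}.\tag{2}
$$

Bugrij and Lisovyy [3] conjectured a product formula for (2) in the homogeneous Ising model. Von Gehlen, Iorgov, Pakuliak, Shadura and Tykhyy [4] proved it by separation of variables, for $a_j=c_j=a$, $b_j=d_j=b$, $\varkappa_j=1$. For site-dependent parameters they reached a sum of $2^{n-1}$ terms, whose evaluation they considered out of reach.

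Later product formulas on the finite lattice retain translation invariance. They cover the XY chain [5] and the general homogeneous free-fermion model [6], which contains the homogeneous chain (1). Iorgov and Lisovyy [7], building on [8], gave a fermionic proof for the Ising model using elliptic Cauchy determinants. For inhomogeneous BBS chains with odd $N$, Grosjean, Maillet and Niccoli [9] obtained determinants and sums of determinants. Bajnok and Liu [10] recently found factorized form-factors at an order–disorder interface in the scaling limit. Spin correlations of the Z-invariant Ising model [11] are known on the infinite lattice [12].

Here we evaluate (2) in factorized form for the inhomogeneous family

$$
\begin{gathered}
a_j=\frac{\operatorname{dn}v_{2j}}{\sqrt k},\qquad c_j=\frac{\operatorname{dn}v_{2j-1}}{\sqrt k},\qquad \varkappa_j=\operatorname{cn}v_{2j-1}\operatorname{cn}v_{2j},\\
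b_j=i\sqrt k\operatorname{cn}v_{2j-1}\operatorname{sn}v_{2j},\qquad d_j=-i\sqrt k\operatorname{sn}v_{2j-1}\operatorname{cn}v_{2j}.
\end{gathered}\tag{3}
$$

The modulus $k$ and the rapidities $v_1,\dots,v_{2n}$ are $2n+1$ independent complex parameters. The main result is (34).

Two ideas are borrowed. Plane waves are replaced by products of elliptic functions, in the manner of the discrete massive exponentials of Boutillier, de Tilière and Raschel [13]. The use of the Frobenius determinant is due to [7]. The new step is that the overlaps of NS and R modes form an elliptic Cauchy matrix for arbitrary rapidities.

Section 2 constructs the eigenstates. Section 3 finds the ratios of spin matrix elements, and Section 4 the products (2). Section 5 gives the final formula and its critical limit. Section 6 compares it with the homogeneous results, Section 7 treats the magnetization, and Section 8 concludes. Two local identities are proved in the Appendices.

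## 2. Z-invariant Ising model

We regard $\sqrt k$, $K$, $iK'=\tau K$ and $q=e^{i\pi\tau}$ as the usual functions of $\tau$, with $\operatorname{Im}\tau>0$. This covers all complex $k\ne0,\pm1$. Let $H,\Theta$ be Jacobi's theta functions, and put

$$S(u)=\sqrt k\operatorname{sn}u=H(u)/\Theta(u),\qquad u^*=u+iK'.$$

The sign $\equiv$ denotes congruence modulo $2K$ and $2iK'$. We use

$$
S(u^*)=\frac1{S(u)},\qquad k\operatorname{cn}u^*=-i\operatorname{ds}u,\qquad \Theta(u\pm iK')=\pm iq^{-1/4}e^{\mp i\pi u/2K}H(u).\tag{4}
$$

Under $u\to u+2iK'$ both $H$ and $\Theta$ acquire the factor $-q^{-1}e^{-i\pi u/K}$. For $z=y+\delta$ the addition theorems give

$$
\begin{aligned}
\operatorname{cn}\delta&=\operatorname{cn}z\operatorname{cn}y+\operatorname{sn}z\operatorname{sn}y\operatorname{dn}\delta,\\
\operatorname{dn}\delta&=\operatorname{dn}z\operatorname{dn}y+k^2\operatorname{sn}z\operatorname{sn}y\operatorname{cn}\delta,\\
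\operatorname{sn}\delta\operatorname{cn}z&=\operatorname{sn}z\operatorname{dn}y\operatorname{cn}\delta-\operatorname{dn}z\operatorname{sn}y.
\end{aligned}\tag{5}
$$

### 2.1. Transfer matrix

Join two rows of spins $\sigma',\sigma$ by a zigzag, with $s_{2j-1}=\sigma'_j$, $s_{2j}=\sigma_j$ and $s_{2n+1}=\epsilon s_1$, where $\epsilon=\pm1$. Define

$$
U^\epsilon(\sigma',\sigma)=\prod_{m=1}^{2n}(1+s_ms_{m+1}\tanh J_m),\tag{6}
$$

where, with $\delta_m=w-v_m$,

$$
(\cosh2J_m,\ \sinh2J_m)=\begin{cases}(\operatorname{cn}\delta_m,\ i\operatorname{sn}\delta_m),&m\text{ odd},\\ (\operatorname{dn}\delta_m,\ 1)/(ik\operatorname{sn}\delta_m),&m\text{ even}.\end{cases}\tag{7}
$$

Let $\bar U^\epsilon$ be the same matrix with $\delta_m=v_m-w'$, and call its couplings $\bar J_m$. The diagonal-to-diagonal transfer matrix of the Z-invariant square lattice is

$$T^\epsilon(w,w')=(\bar U^\epsilon)^{\mathsf T}U^\epsilon .$$

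For real $k>0$ the couplings are positive when the $i\delta_m$ are small and positive. The ordered phase is $k<1$ and the disordered phase is $k>1$.

Appendix B shows that, with the parameters (3),

$$
T^+(p,-p)=2^n\prod_m(1+\tanh J_m\tanh\bar J_m)\;\mathbf t(\lambda(p)),\qquad \lambda(p)=\frac{ik\operatorname{sn}p}{\operatorname{cn}p\operatorname{dn}p}.\tag{8}
$$

This is an explicit $N=2$ form of the known relation between the chiral Potts and BBS transfer matrices [2, 14].

### 2.2. Fermion modes

Let $\gamma_{2j-1}=\sigma^x_1\cdots\sigma^x_{j-1}\sigma^z_j$ and $\gamma_{2j}=\sigma^x_1\cdots\sigma^x_{j-1}\sigma^y_j$. Put $f_m=\operatorname{dn}$ for odd $m$ and $f_m=\sqrt k\operatorname{cn}$ for even $m$. Define

$$
E_m(u)=\prod_{l<m}S(u-v_l),\qquad \psi_m(u)=E_m(u)f_m(u-v_m),\qquad \Gamma(u)=\sum_{m=1}^{2n}\psi_m(u)\gamma_m .\tag{9}
$$

The function

$$W(u)=\prod_{m=1}^{2n}S(u-v_m)$$

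has periods $2K,2iK'$ and satisfies $W(u^*)=1/W(u)$. Throughout we make the genericity assumption

$$
v_l-v_m\not\equiv iK'\ \text{ for all }l,m,\qquad\text{and all roots of }W(u)^2=1\text{ are simple}.\tag{10}
$$

Then $W$ has order $2n$.

Put $g_m=\operatorname{dn}$ for odd $m$ and $g_m=k\operatorname{cn}$ for even $m$. The first two identities (5) say that

$$
\psi_m(u)\psi_m(u')=g_m(u-u')E_m(u)E_m(u')-g_{m+1}(u-u')E_{m+1}(u)E_{m+1}(u').\tag{11}
$$

The sum over $m$ telescopes, and so

$$
\{\Gamma(u),\Gamma(u')\}=2\operatorname{dn}(u-u')\,\bigl(1-W(u)W(u')\bigr).\tag{12}
$$

For $\eta=\pm1$, let $T_\eta$ be the operator equal to $T^\epsilon$ on the subspace $V=-\epsilon\eta$. Thus the periodic matrix $T^+$ equals $T_{-1}$ in the NS sector and $T_{+1}$ in the R sector. In Appendix A we prove

$$
S(u-w')\,\Gamma(u)\,T_\eta=S(u-w)\,T_\eta\,\Gamma(u)\qquad\text{whenever }W(u)=\eta.\tag{13}
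$$

### 2.3. State vectors

The $2n$ roots of $W=\eta$ form $n$ pairs $\{u,u^*\}$. By (12), the operators $\Gamma$ at two such roots anticommute unless the roots form a pair. For a pair, the anticommutator is $-2iW'(u)/W(u)\ne0$. These operators are therefore a complete set of creation and annihilation operators.

A *label* is a set containing one root from each pair. We write $A=\{\alpha_1,\dots,\alpha_n\}$ for labels of $W=-1$ and $B=\{\beta_1,\dots,\beta_n\}$ for labels of $W=1$. Their sums are denoted $\Sigma_A$ and $\Sigma_B$. The conditions

$$\Gamma(\alpha)|A\rangle=0,\qquad \langle A|\Gamma(\alpha^*)=0\qquad(\alpha\in A)$$

fix $|A\rangle$ and $\langle A|$ up to factors. By (13) they are eigenvectors of $T_{-1}$. The same construction for $B$ gives eigenvectors of $T_{+1}$.

We call the replacement of a root $u$ by $u^*$ in a label a *flip*. It is effected by $\Gamma(u^*)$, so it reverses $V$. By (13) it multiplies the eigenvalue by

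$$
S(u-w)/S(u-w').\tag{14}
$$

Different labels thus give different functions of $(w,w')$. Hence the joint spectrum is simple, and we have found all joint eigenvectors.

We call $0<k<1$ with real $v_m$ the *Hermitian regime*. On the line $\operatorname{Im}u=-K'/2$ we then have $\bar u=u^*$. Hence $\Gamma(u)^\dagger=\Gamma(u^*)$, and $S(u)=e^{i\theta/2}$ with real $\theta$. On this line

$$
\frac{S'(u)}{S(u)}=\frac{\operatorname{cn}u\operatorname{dn}u}{\operatorname{sn}u}=i\varepsilon(\theta),\qquad\varepsilon(\theta)=(1+k^2-2k\cos\theta)^{1/2},\tag{15}
$$

as one sees by squaring and fixing the sign at $u=-iK'/2$.

The phase of $W$ therefore increases strictly along the line, by at least $2\pi n$ per period. Since $W$ has order $2n$, exactly $n$ roots of each kind lie on the line, and the two kinds alternate. In particular (10) holds. These roots form the *vacuum labels* $A_0$ and $B_0$.

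Condition (10) removes a proper analytic subset from the space of $(\tau,v)$, so the remaining set is connected. The labels form a finite covering of it, and the projectors onto the eigenvectors are holomorphic on this covering. Every component of the covering contains points over the Hermitian regime, which is a totally real submanifold of maximal dimension. This gives a *continuation principle*: a holomorphic identity valid for all labels in the Hermitian regime is valid under (10).

### 2.4. Charges and eigenvalues

Put $\Sigma=\frac12(\sum_mv_m-niK')$. We claim that

$$
\Sigma_A\equiv\begin{cases}\Sigma,&V=1,\\ \Sigma+iK',&V=-1,\end{cases}\qquad\qquad \Sigma_B\equiv\begin{cases}\Sigma+K,&V=-1,\\ \Sigma+K+iK',&V=1.\end{cases}\tag{16}
$$

By Abel's theorem $2\Sigma_A\equiv2\Sigma_B\equiv2\Sigma$. So $\Sigma_A-\Sigma$ and $\Sigma_B-\Sigma$ are half-periods, and like $V$ they are locally constant. A flip changes both sides of (16) consistently. It is therefore enough to treat $A_0$ and $B_0$ at $v_m=0$, $0<k<1$.

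There the real parts of the roots are symmetric under $x\to-x$ modulo $2K$. Of the fixed points $0$ and $K$, the point $K$ has $\theta=0$ and belongs to $B_0$. Hence $\Sigma_{A_0}\equiv\Sigma$ and $\Sigma_{B_0}\equiv\Sigma+K$.

To find the charges, put $\gamma_{2n+1}=\eta\gamma_1$ and consider

$$
\mathcal H_\eta=-i\sum_{j=1}^n(k\gamma_{2j-1}\gamma_{2j}+\gamma_{2j}\gamma_{2j+1}).\tag{17}
$$

On the subspace $V=-\eta$ it equals $-\sum_j(\sigma^z_j\sigma^z_{j+1}+k\sigma^x_j)$. Substituting (9) gives

$$[\mathcal H_\eta,\Gamma(u)]=2i\,\frac{\operatorname{cn}u\operatorname{dn}u}{\operatorname{sn}u}\,\Gamma(u)\qquad\text{for }W(u)=\eta .$$

By (15), the vacuum label gives the ground state of $\mathcal H_\eta$. This state is non-degenerate for $0\le k<1$, so its charge can be read off at $k=0$. There $\sigma^z_j\sigma^z_{j+1}=1$ for $j<n$ and $-\eta V\sigma^z_n\sigma^z_1=1$. Hence $V=-\eta$, which proves (16).

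The first lines of (16) select the $2^n$ eigenstates of the periodic chain, and the second lines those of the antiperiodic chain. We call $(A,B)$ *admissible* if $\Sigma_A-\Sigma_B\equiv K$, that is, if the charges are opposite. For other pairs the spin matrix elements vanish.

The eigenvalues of $\mathbf t(\lambda)$ on the periodic states are

$$
t_A=(1+W(0))\prod_{\alpha\in A}\Bigl(1+\frac\lambda{\lambda(\alpha)}\Bigr),\qquad t_B=(1-W(0))\prod_{\beta\in B}\Bigl(1+\frac\lambda{\lambda(\beta)}\Bigr).\tag{18}
$$

Indeed, $\lambda(u^*)=-\lambda(u)$, and at $w=-w'=p$ the factor (14) equals $(\lambda(u)-\lambda)/(\lambda(u)+\lambda)$. So the quotient of the eigenvalue by the product in (18) is the same throughout a sector.

After a generic common shift of the $v_m$, the values $\lambda(u)$ at the roots are distinct, finite and non-zero. Each root is absent from some periodic label, so the quotient has no poles. It is bounded at infinity, and therefore equals $\mathbf t(0)=1+VW(0)$. Special shifts follow by continuity.

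## 3. Calculation of the matrix elements of $\sigma^z_j$

Fix $j$ and write $\sigma=\sigma_j^z$. This operator commutes with $\gamma_m$ for $m<2j$ and anticommutes with the others. Define

$$
\Xi(u)=\frac1{E_{2j}(u)}\Bigl(\sum_{m\ge2j}\psi_m(u)\gamma_m-W(u)\sum_{m<2j}\psi_m(u)\gamma_m\Bigr).\tag{19}
$$

This single family contains the modes of both sectors:

$$
E_{2j}(u)\,\Xi(u)=\begin{cases}\Gamma(u),&W(u)=-1,\\-\sigma\Gamma(u)\sigma,&W(u)=1.\end{cases}\tag{20}
$$

Summing (11) separately over the two ranges of $m$ gives

$$
\{\Xi(u),\Xi(u')\}=2k\operatorname{cn}(u-u')\,\bigl(1-W(u)W(u')\bigr).\tag{21}
$$

Let $\mathcal M$ be the space of meromorphic functions which change sign under each of the shifts $2K$ and $2iK'$, and whose poles are bounded by those of $W$. By Riemann–Roch, $\dim\mathcal M=2n$.

The coefficient of $\gamma_m$ in (19) is $f_m(u-v_m)$ times the product of $S(u-v_l)$ over $l$ running cyclically from $2j$ up to, but excluding, $m$. It therefore lies in $\mathcal M$. The $2n$ coefficients are independent, because the $\Xi(u)$ at the roots of $W=-1$ span all the $\gamma_m$. So they form a basis of $\mathcal M$.

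### 3.1. Two-particle matrix elements

Let $(A,B)$ be admissible. By (16) we may choose representatives of the roots with $\Sigma_A+\Sigma_B=2\Sigma+K$. Then

$$
h(u)=c\;\frac{\prod_{\alpha\in A}H(u-\alpha^*)\prod_{\beta\in B}H(u-\beta)}{\prod_m\Theta(u-v_m)}\tag{22}
$$

satisfies $h(u+2K)=h(u)$ and $h(u+2iK')=-h(u)$. The elliptic function $h(u)h(u^*)$ has the same zeros and poles as $W-1/W$. We fix $c$, up to an irrelevant sign, by

$$
h(u)h(u^*)=-i\sqrt k\,\bigl(W(u)-1/W(u)\bigr).\tag{23}
$$

We claim that $\langle A|\sigma|B\rangle\neq0$ and

$$
\frac{\langle A|\Xi(u)\Xi(u')\sigma|B\rangle}{\langle A|\sigma|B\rangle}=h(u)h(u')S(u-u')+k\operatorname{cn}(u-u')(1+W(u))(1-W(u')).\tag{24}
$$

At $u'=u^*$ the two terms on the right have residues $-h(u)h(u^*)/\sqrt k$ and $-i(W(u)-1/W(u))$. These cancel by (23). The right side thus lies in $\mathcal M$ in each variable. Consequently it equals $G(\Xi(u),\Xi(u'))$ for a bilinear form $G$ on the span of the $\gamma_m$.

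Let $\mathcal A$ be the span of the $\Xi(\alpha^*)$, $\alpha\in A$, and $\mathcal B$ the span of the $\Xi(\beta)$, $\beta\in B$. From (21) and (22),

$$G(\mathcal A,\cdot)=0,\qquad G(\cdot,\mathcal B)=0,\qquad G(x,y)+G(y,x)=\{x,y\}.$$

An element of $\mathcal A\cap\mathcal B$ therefore anticommutes with all $\gamma_m$, and so it is zero. Thus $\mathcal A$ and $\mathcal B$ are complementary.

By (20), $\mathcal B$ annihilates $\sigma|B\rangle$, so $\mathcal A$ generates the whole space of states from this vector. Since $\langle A|\mathcal A=0$, we get $\langle A|\sigma|B\rangle\ne0$.

The left side of (24) now defines a bilinear form with the same three properties as $G$. The difference of the two forms is skew and vanishes if either argument lies in $\mathcal A$ or in $\mathcal B$. It is therefore zero, and (24) follows.

### 3.2. Multiparticle matrix elements

For even $r$ one has the known identity [15, 7]

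$$
\operatorname{Pf}\bigl(S(u_i-u_l)\bigr)_{i,l=1}^r=\prod_{i<l}S(u_i-u_l).\tag{25}
$$

To check it, note that both sides are $2K$-antiperiodic and $2iK'$-periodic in $u_1$. By induction and (4) they have equal residues at $u_1=u_l^*$. Their difference is entire, and hence zero.

Take distinct $u_1,\dots,u_p$ from $A$ and distinct $u_{p+1},\dots,u_r$ of the form $\beta^*$ with $\beta\in B$. For $i<l$, the last term of (24) vanishes at $(u_i,u_l)$. Wick's theorem, (20) and (25) then give, for even $r$,

$$
\frac{\langle A|\Gamma(u_1)\cdots\Gamma(u_p)\,\sigma^z_j\,\Gamma(u_{p+1})\cdots\Gamma(u_r)|B\rangle}{\langle A|\sigma^z_j|B\rangle}=(-1)^{p}\prod_{i=1}^rE_{2j}(u_i)h(u_i)\prod_{i<l}S(u_i-u_l).\tag{26}
$$

It remains to find how the denominator depends on $j$. Put $d=v_{2j+1}-v_{2j}$. From (19),

$$\Xi(v_{2j})=\sqrt k\,\gamma_{2j},\qquad \Xi(v_{2j+1})=\sqrt k\operatorname{cn}d\;\gamma_{2j}+S(d)\,\gamma_{2j+1}.$$

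Insert these in (24), and use $\sigma^z_{j+1}=i\gamma_{2j}\gamma_{2j+1}\sigma^z_j$. For $S(d)\ne0$, and then by continuity in general,

$$
\frac{\langle A|\sigma^z_{j+1}|B\rangle}{\langle A|\sigma^z_j|B\rangle}=-\frac i{\sqrt k}\,h(v_{2j})\,h(v_{2j+1}),\qquad j<n.\tag{27}
$$

## 4. Product of matrix elements

For an admissible pair define

$$
F(A,B)=\frac{\prod_{i,l}\Theta(\alpha_i-\beta_l)}{\Theta(0)^{n-1}\,\Theta(\Sigma_A-\Sigma_B)\prod_{i<l}\Theta(\alpha_i-\alpha_l)\,\Theta(\beta_i-\beta_l)}.\tag{28}
$$

No factor vanishes, since $\Theta(u)=0$ only for $u\equiv iK'$. Under $\alpha_i\to\alpha_i+2iK'$ the numerator and the denominator both acquire the factor $(-q)^{-n}e^{-i\pi(n\alpha_i-\Sigma_B)/K}$. The same holds with $A$ and $B$ interchanged. So $F$ does not depend on the representatives of the roots.

We now prove $P=F$. By the continuation principle we may work in the Hermitian regime.

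### 4.1. Absolute value

For two linearly related canonical sets of annihilation operators $\phi_i$ and $\chi_l$, the normalized vacua satisfy [16], [7, section 3]

$$|\langle\phi|\chi\rangle|^2=|\det\{\phi_i^\dagger,\chi_l\}|.$$

We apply this to the normalized $\Xi(\alpha_i)$ and $\Xi(\beta_l)$, whose vacua are $|A\rangle$ and $\sigma|B\rangle$. Here $\Xi(u)^\dagger$ is proportional to $\Xi(u^*)$ at every root.

Put $Y=(1+W)/(1-W)$. From (21) and (4),

$$
\begin{gathered}
\{\Xi(\alpha^*),\Xi(\beta)\}=-\{\Xi(\alpha),\Xi(\beta^*)\}=-4i\operatorname{ds}(\alpha-\beta),\\
\{\Xi(\alpha),\Xi(\alpha^*)\}=4iY'(\alpha),\qquad\{\Xi(\beta),\Xi(\beta^*)\}=4i\,(1/Y)'(\beta).
\end{gathered}
$$

Therefore

$$
P^2=\frac{|\det\operatorname{ds}(\alpha_i-\beta_l)|^2}{\prod_i|Y'(\alpha_i)\,(1/Y)'(\beta_i)|}.\tag{29}
$$

Choose representatives with $\Sigma_A-\Sigma_B=K$, and write $Q(u)=H(u)\Theta(u)$. Comparing periods, zeros and poles gives

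$$Y(u)=\mathrm{const}\cdot\prod_i\frac{Q(u-\alpha_i)}{Q(u-\beta_i)}.$$

The constant cancels in the denominator of (29), which becomes

$$
\left|\,\bigl(H'(0)\Theta(0)\bigr)^n\;\frac{\prod_{i<l}Q(\alpha_i-\alpha_l)\,Q(\beta_i-\beta_l)}{\prod_{i,l}Q(\alpha_i-\beta_l)}\right|^2.\tag{30}
$$

Since $\operatorname{ds}u=H'(0)\Theta(u+K)/(\Theta(K)H(u))$, the Frobenius formula [17] reads

$$
\det\operatorname{ds}(\alpha_i-\beta_l)=H'(0)^n\,\frac{\Theta(\Sigma_A-\Sigma_B+K)}{\Theta(K)}\;\frac{\prod_{i<l}H(\alpha_i-\alpha_l)H(\beta_l-\beta_i)}{\prod_{i,l}H(\alpha_i-\beta_l)}.\tag{31}
$$

All factors $H$ cancel between (30) and (31). The middle factor of (31) equals $\Theta(0)/\Theta(\Sigma_A-\Sigma_B)$. Since $P\ge0$, we obtain $P=|F|$.

### 4.2. Sign

For $\alpha\in A$ and $\beta\in B$ put

$$
\omega(\alpha)=\frac{\prod_{\beta'\in B}S(\alpha-\beta')}{\prod_{\alpha'\in A\setminus\{\alpha\}}S(\alpha-\alpha')},\qquad \omega(\beta)=-\frac{\prod_{\alpha'\in A}S(\beta-\alpha')}{\prod_{\beta'\in B\setminus\{\beta\}}S(\beta-\beta')}.\tag{32}
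$$

Flip two roots $u,u'$, shifting them by $\pm iK'$ so that $\Sigma_A-\Sigma_B$ is unchanged. Apply (4) to each factor of (28). The exponentials cancel, and $F$ is multiplied by $\omega(u)\omega(u')S(u-u')^{\pm2}$. Here and below the upper sign refers to two roots of the same label.

A flip of $u$ also multiplies every other $\omega(u')$ by $S(u-u')^{\pm2}$. By induction, flipping a set $X\subset A\cup B$ of even size gives a pair $(A^X,B^X)$ with

$$
F(A^X,B^X)=F(A,B)\prod_{u\in X}\omega(u)\prod_{\{u,u'\}\subset X}S(u-u')^{\pm2}.\tag{33}
$$

Every admissible pair arises in this way from $(A_0,B_0)$. Take the vacuum roots on the line $\operatorname{Im}u=-K'/2$, with real parts in $[0,2K)$. All their differences are real, so $F(A_0,B_0)>0$. Moreover $S(u-u')$ has the sign of $u-u'$.

The roots of $A_0$ and $B_0$ alternate, so all $2n$ numbers (32) have the same sign. Since $|X|$ is even, (33) is positive. This completes the proof that $P=F$.

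## 5. Final formula for the square of the matrix element

### 5.1. Result in terms of the roots

Let the modulus and the complex rapidities satisfy (10). Let $\alpha_i$ and $\beta_i$ be roots of

$$\prod_{m=1}^{2n}\sqrt k\operatorname{sn}(\alpha_i-v_m)=-1,\qquad \prod_{m=1}^{2n}\sqrt k\operatorname{sn}(\beta_i-v_m)=1,$$

labelling any NS eigenstate and any R eigenstate of the chain (1), (3), as in (16) and (18). Then, for every site $j$,

$$
\boxed{\;\frac{\langle A|\sigma^z_j|B\rangle\langle B|\sigma^z_j|A\rangle}{\langle A|A\rangle\langle B|B\rangle}=\frac{\prod_{i,l=1}^n\Theta(\alpha_i-\beta_l)}{\Theta(0)^{n-1}\,\Theta\bigl(\sum_i(\alpha_i-\beta_i)\bigr)\prod_{i<l}\Theta(\alpha_i-\alpha_l)\,\Theta(\beta_i-\beta_l)}\;}\tag{34}
$$

The same formula holds for the antiperiodic chain. The right side never vanishes, and it depends neither on $j$ nor on the order of the rapidities.

Formula (33) writes it as a product of one-particle and two-particle factors. Together with (26) and (27), it determines all spin matrix elements with their phases, once one reference pair of states has been normalized.

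### 5.2. Critical point

At $k=1$ we have $W=\prod_m\tanh(u-v_m)$. Assume that this rational function of $e^{2u}$ has degree $2n$ and takes the values $\pm1$ only simply.

As $k\to1$, the roots of $A$ and $n-1$ roots of $B$ have finite limits. By (16), the remaining root $\beta_n$ can be taken equal to $K+O(1)$, where $K\to\infty$. By (14) and (18) the joint spectrum in each charge sector stays simple in the limit, so the projectors converge.

Jacobi's imaginary transformation gives

$$\Theta(u)=Ce^{-\pi u^2/4KK'}\sum_{l\ge0}e^{-\pi l(l+1)K/K'}\cosh\frac{(2l+1)\pi u}{2K'}.$$

The constant $C$ cancels in (34). The Gaussians cancel too, because

$$\sum_{i,l}(\alpha_i-\beta_l)^2=(\Sigma_A-\Sigma_B)^2+\sum_{i<l}\bigl[(\alpha_i-\alpha_l)^2+(\beta_i-\beta_l)^2\bigr].$$

For $|\operatorname{Re}u|\le K+O(1)$ only the term $l=0$ survives, and $K'\to\pi/2$. The factors containing $\beta_n$ have a combined limit equal to $1$. Thus

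$$
P(A,B)\big|_{k=1}=\frac{\prod_{i\le n}\prod_{l\le n-1}\cosh(\alpha_i-\beta_l)}{\prod_{i<l\le n}\cosh(\alpha_i-\alpha_l)\prod_{i<l\le n-1}\cosh(\beta_i-\beta_l)}.\tag{35}
$$

For example, take $n=2$, rapidities $(0,0,0,v)$ with real $v$, and $x=1/\cosh v$. For the vacuum labels, (35) gives

$$P=\frac12\Bigl(1+\frac{(1+x)^{3/2}}{\sqrt{(3+x)(3+x^2)}}\Bigr).$$

Diagonalizing the two $2\times2$ blocks of $\mathbf t(\lambda)$ gives the same value.

## 6. Bugrij–Lisovyy formula and the quantum Ising chain

Let $v_{2j-1}=v$ and $v_{2j}=v'$ for all $j$. Then $\psi_{m+2}=S(u-v)S(u-v')\psi_m$, so the modes are plane waves and our states are the usual momentum eigenstates.

Up to a rescaling of $\lambda$ and a diagonal similarity of $L$, a generic homogeneous chain (1) is determined by $ac/\varkappa$, $ad/\varkappa$ and $bc/\varkappa$. Near $v=v'=0$ these equal $1/k$, $-iv$ and $iv'$ to first order. The map (3) is algebraic in $k,\operatorname{sn}v,\operatorname{sn}v'$ and has non-zero Jacobian. It therefore covers the generic homogeneous chain.

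The Ising model of [3, 4] is the case $v=-v'$. After rescaling to $\varkappa=1$, its parameters are

$$a=\frac{\operatorname{dn}v'}{\sqrt k\operatorname{cn}v'},\qquad b=i\sqrt k\operatorname{sn}v',\qquad \sinh2K_x=i\operatorname{sn}2v',\qquad \sinh2K_x\sinh2K_y=\frac1k .$$

Here $K_x,K_y$ are the couplings of [4]. In this case the left side of (34) is the quantity computed there.

We compare the right sides explicitly for the quantum Ising chain (17), where $v_m=0$ and $0<k<1$. For two vacuum roots, the addition theorem

$$\operatorname{sn}(u-u')=\frac{\operatorname{sn}^2u-\operatorname{sn}^2u'}{\operatorname{sn}u\operatorname{cn}u'\operatorname{dn}u'+\operatorname{sn}u'\operatorname{cn}u\operatorname{dn}u}$$

and (15) give

$$
S(u-u')=\frac{2\sqrt k\,\sin\frac12(\theta-\theta')}{\varepsilon(\theta)+\varepsilon(\theta')}.\tag{36}
$$

The momenta satisfy $e^{in\theta}=\mp1$. The products of $|2\sin\frac12(\theta-\theta')|$ in (32) equal $2$ in the numerator and $n$ in the denominator. Hence

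$$
|\omega|=\frac{\sqrt k\,e^{\pm\nu(\theta)}}{n\,\varepsilon(\theta)},\qquad e^{\nu(\theta)}=\frac{\prod_{\theta'\in\rm NS}(\varepsilon(\theta)+\varepsilon(\theta'))}{\prod_{\theta'\in\rm R}(\varepsilon(\theta)+\varepsilon(\theta'))},\tag{37}
$$

with the upper sign in the NS sector. For $r_0$ excitations in NS and $r_1$ in R, the powers of $k$ in (33) combine to $k^{(r_0-r_1)^2/2}$.

For the vacuum factor, use $\operatorname{sn}^2u-\operatorname{sn}^2u'\propto H(u+u')H(u-u')/(\Theta(u)\Theta(u'))^2$. With $x=\operatorname{Re}u$ and some function $\varphi$, it gives

$$\varepsilon(\theta)+\varepsilon(\theta')=\varphi(x)\varphi(x')\,\Theta(x+x')\,\Theta(x-x').$$

The roots are symmetric under $x\to-x$, and $\Theta(0)/\Theta(K)=(1-k^2)^{1/4}$. Therefore

$$
P(A_0,B_0)=(1-k^2)^{1/4}\,\frac{\prod_{\rm NS\times R}(\varepsilon+\varepsilon')^{1/2}}{\prod_{\rm NS\times NS}(\varepsilon+\varepsilon')^{1/4}\prod_{\rm R\times R}(\varepsilon+\varepsilon')^{1/4}}.\tag{38}
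$$

Inserting (36)–(38) into (33) reproduces, factor by factor, the ferromagnetic formula of [4, section 8] with $g=k$.

## 7. Magnetization of the inhomogeneous cylinder

Let $0<k<1$ and $|\operatorname{Im}v_m|\le r<K'/2$. By the maximum principle, $|S(u)|<1$ for $|\operatorname{Im}u|<K'/2$. Hence all roots lie in the two strips $|\operatorname{Im}u\pm K'/2|\le r$. The roots in the lower strip continue the vacuum labels $A_0,B_0$.

For imaginary $v_m$ and $w'=-w=iK'/2$, all couplings (7) are positive. The factor (14) is then $S(u-w)^2$, of modulus less than $1$ at every vacuum root. So $A_0$ and $B_0$ are the dominant states of their sectors, and $P(A_0,B_0)$ is the finite-size squared magnetization.

Put

$$\mu_l=\sum_{\alpha\in A_0}e^{i\pi l(\alpha+iK'/2)/K}-\sum_{\beta\in B_0}e^{i\pi l(\beta+iK'/2)/K}.$$

For $|\operatorname{Im}u|<K'$ we have

$$\ln\Theta(u)=\mathrm{const}-\sum_{l\ge1}\frac{2q^l\cos(\pi lu/K)}{l(1-q^{2l})}.$$

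Substitution in (34) gives the exact expression

$$
P(A_0,B_0)=(1-k^2)^{1/4}\exp\sum_{l\ge1}\frac{q^l\,\mu_l\,\mu_{-l}}{l(1-q^{2l})}.\tag{39}
$$

Fix $\delta$ with $r<\delta<K'/2$. The number $2\pi i\mu_l$ is the integral of $e^{i\pi l(u+iK'/2)/K}\,d\ln Y$ around one period of the strip $|\operatorname{Im}u+K'/2|\le\delta$. On the upper and lower edges, respectively, $|W|$ and $|W|^{-1}$ are at most $\rho^{2n}$. Here $\rho<1$ depends only on $k,r,\delta$.

Thus $\ln(\pm Y)=O(\rho^{2n})$ on the edges, and integration by parts gives

$$|\mu_l|\le C|l|\,e^{\pi|l|\delta/K}\rho^{2n}.$$

Since $2\delta<K'$, the series in (39) is $O(\rho^{4n})$. Hence

$$
P(A_0,B_0)=(1-k^2)^{1/4}\bigl(1+O(\rho^{4n})\bigr),\tag{40}
$$

uniformly in the rapidities. The limit is the square of the Onsager–Yang magnetization [18], whose independence of the rapidities is due to Baxter [11].

## 8. Conclusions

The factorization of finite-lattice spin matrix elements does not require translation invariance. Formula (34) holds on the $(2n+1)$-parameter family (3), for all eigenstates and in both phases, and (35) is its critical limit. Formulas (26) and (27) supply the phases. The rapidities enter (34) only through the roots of $W=\pm1$.

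We have not treated BBS parameters outside the family (3), nor the exceptional rapidities at which roots collide. We do not claim that (3) is the only family with factorized form-factors.

## Appendix A. Proof of the intertwining relation

We use the linear relations between products of order and disorder variables [19]. Fix $\epsilon$. Let $\ell_m$ be $U^\epsilon$ with the odd-numbered spins $s_l$, $l\le m$, reversed. Let $r_m$ be $U^{-\epsilon}$ with the even-numbered spins $s_l$, $l\le m$, reversed. Write $\mathsf c=\cosh2J_m$ and $\mathsf s=\sinh2J_m$.

Reversing all of $s_1,\dots,s_m$ changes the signs of bond $m$ and of the closing bond; for $m=2n$ the two changes cancel. Therefore

$$
\ell_m=r_m\bigl(\mathsf c+(-1)^m\mathsf s\,s_ms_{m+1}\bigr),\tag{A.1}
$$

where from now on $s_{2n+1}=-\epsilon s_1$.

Put $\mathsf L_m=\gamma_{m+1}U^\epsilon$ and $\mathsf R_m=U^{-\epsilon}\gamma_m$, with $\gamma_{2n+1}=-\epsilon\gamma_1V$. Their matrix elements, and those of auxiliary matrices $X_m$, are

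$$
\begin{array}{lllll}
m\text{ odd}:&\mathsf L_m=-is_m\ell_m,&\mathsf R_m=s_{m+1}r_m,&X_m=s_mr_m,&X_{m+1}=s_{m+1}\ell_m,\\
m\text{ even}:&\mathsf L_m=s_{m+1}\ell_m,&\mathsf R_m=is_mr_m,&X_m=s_m\ell_m,&X_{m+1}=s_{m+1}r_m.
\end{array}
$$

The two expressions for each $X_m$ agree, since $\ell_{2j-1}=\ell_{2j}$ and $r_{2j}=r_{2j+1}$. Multiplying (A.1) by $s_m$ and by $s_{m+1}$ gives

$$
\begin{array}{lll}
m\text{ odd}:& i\mathsf L_m=\mathsf cX_m-\mathsf s\mathsf R_m,& X_{m+1}=\mathsf c\mathsf R_m-\mathsf sX_m,\\
m\text{ even}:& \mathsf L_m=\mathsf cX_{m+1}-i\mathsf s\mathsf R_m,& X_m=\mathsf sX_{m+1}-i\mathsf c\mathsf R_m.
\end{array}\tag{A.2}
$$

Let $z=u-v_m$, $y=u-w$, $\delta=z-y$ and $\tilde\psi_m=E_m(u)f_{m+1}(z)$. Put $\xi_m=-i\sqrt k\,E_m(u)\operatorname{cn}y$ for odd $m$, and $\xi_m=E_m(u)\operatorname{dn}y$ for even $m$. Then

$$
\tilde\psi_m\mathsf L_m-S(y)\psi_m\mathsf R_m=\xi_mX_m-\xi_{m+1}X_{m+1}.\tag{A.3}
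$$

To verify this, insert (A.2) and (7). For odd $m$, the coefficients of $X_m$ and $\mathsf R_m$ give

$$\operatorname{cn}y=\operatorname{cn}z\operatorname{cn}\delta+\operatorname{sn}z\operatorname{sn}\delta\operatorname{dn}y,\qquad \operatorname{sn}\delta\operatorname{cn}z=\operatorname{sn}z\operatorname{dn}y\operatorname{cn}\delta-\operatorname{dn}z\operatorname{sn}y .$$

For even $m$, the coefficients of $X_{m+1}$ and $\mathsf R_m$ give

$$\operatorname{dn}y=\operatorname{dn}z\operatorname{dn}\delta+k^2\operatorname{sn}z\operatorname{sn}\delta\operatorname{cn}y,\qquad \operatorname{dn}z=\operatorname{dn}y\operatorname{dn}\delta-k^2\operatorname{sn}y\operatorname{sn}\delta\operatorname{cn}z .$$

All four are instances of (5).

Now sum (A.3) over $m$. Since $X_{2n+1}=-\epsilon X_1V$, the right side becomes $\xi_1X_1(1+\epsilon W(u)V)$. If $W(u)=\eta$, this vanishes on the subspace $V=-\epsilon\eta$, where also $\gamma_{2n+1}=\eta\gamma_1$.

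Define $U_\eta$ and $\bar U_\eta$ in the same way as $T_\eta$. Put $\tilde\Gamma=\sum_m\tilde\psi_m\gamma_{m+1}$, with $\gamma_{2n+1}=\eta\gamma_1$. We have shown that

$$
\tilde\Gamma(u)\,U_\eta=S(u-w)\,U_\eta\,\Gamma(u).\tag{A.4}
$$

Replace $(u,w,v)$ by $(-u,-w',-v)$ in (A.4) and transpose. The replacement turns $U$ into $\bar U$, preserves $W$, and multiplies $\psi_m$ and $\tilde\psi_m$ by $(-1)^{m-1}$. Since $\gamma_m^{\mathsf T}=(-1)^{m-1}\gamma_m$, we get

$$\bar U_\eta^{\mathsf T}\,\tilde\Gamma(u)=S(u-w')\,\Gamma(u)\,\bar U_\eta^{\mathsf T}.$$

Together with (A.4) this proves (13).

## Appendix B. Identification of the $L$-operator

Fix $j$ and write $v=v_{2j-1}$, $v'=v_{2j}$. Let $J,\bar J$ be the couplings of bond $2j-1$, and $J',\bar J'$ those of bond $2j$. In the sum $T^+(\sigma'',\sigma)=\sum_{\sigma'}\bar U^+(\sigma',\sigma'')U^+(\sigma',\sigma)$, the factors containing $\sigma_j$ or $\sigma_j''$ are

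$$(1+\sigma'_j\sigma_j\tanh J)(1+\sigma'_j\sigma''_j\tanh\bar J)(1+\sigma'_{j+1}\sigma_j\tanh J')(1+\sigma'_{j+1}\sigma''_j\tanh\bar J').$$

Expand this in $(1,\sigma'_j)$ and $(1,\sigma'_{j+1})$. The coefficients form a $2\times2$ matrix, and the sum over $\sigma'$ is $2^n$ times the trace of the product of these matrices.

Divide by $(1+\tanh J\tanh\bar J)(1+\tanh J'\tanh\bar J')$, and separate the cases $\sigma''_j=\pm\sigma_j$. The matrix becomes

$$
\begin{pmatrix}1+\varrho\,\sigma^x_j&\sigma^z_j(t'_+-\varrho\,t'_-\sigma^x_j)\\ \sigma^z_j(t_+-\varrho\,t_-\sigma^x_j)&t_+t'_++\varrho\,t_-t'_-\sigma^x_j\end{pmatrix},\tag{B.1}
$$

where

$$t_\pm=\tanh(J\pm\bar J),\qquad t'_\pm=\tanh(J'\pm\bar J'),\qquad \varrho=\frac{\cosh(J-\bar J)}{\cosh(J+\bar J)}\cdot\frac{\cosh(J'-\bar J')}{\cosh(J'+\bar J')}.$$

We evaluate these with

$$\tanh(J\pm\bar J)=\frac{\sinh2J\pm\sinh2\bar J}{\cosh2J+\cosh2\bar J},\qquad\frac{\cosh(J-\bar J)}{\cosh(J+\bar J)}=\frac{\cosh2J+\cosh2\bar J}{1+\cosh(2J+2\bar J)}.$$

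At $w=-w'=p$ the arguments in (7) are $p\mp v$ and $p\mp v'$. The addition theorems give

$$
t_+=i\operatorname{sc}p\operatorname{dn}v,\qquad t_-=-i\operatorname{sc}v\operatorname{dn}p,\qquad t'_+=\frac{\operatorname{dn}v'}{\operatorname{dn}p},\qquad t'_-=\frac{\operatorname{sc}v'}{\operatorname{sc}p},
$$

$$
\varrho=\frac{\operatorname{cn}v}{\operatorname{cn}p}\cdot\frac{ik\operatorname{sn}p\operatorname{cn}v'}{\operatorname{dn}p}=\lambda(p)\,\varkappa_j .
$$

Multiply the upper right entry of (B.1) by $i\sqrt k\operatorname{sc}p$, and divide the lower left entry by the same number. This similarity is independent of $j$, so it preserves the trace. It turns (B.1) into the $L$-operator (1) with the parameters (3), which proves (8).
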